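\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp bounds for waste-recycling]{How much can waste-recycling help, and how much can it hurt?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Waste-recycling (WR) replaces each term of a multi-proposal Metropolis-Hastings average by its conditional expectation given the proposals. Delmas and Jourdain showed that this may increase the asymptotic variance, and that the best control variate of this type is given by the solution of the Poisson equation. We determine, up to closure, all pairs of asymptotic variances with and without WR, both for arbitrary selection kernels and for the Metropolis kernel. In particular WR at most doubles the variance of a stationary run of any length, and the factor $2$ is optimal. The Boltzmann rule and its multiples are the only rules for which WR never hurts. We also extend the central limit theorem of Delmas and Jourdain to every function with finite asymptotic variance, and we construct an estimator which reaches their optimal variance without knowing the Poisson solution. Finally we optimize over the selection kernel as well. With the best control variate, the best kernel is the Boltzmann one.
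\end{abstract}

\maketitle

\section{Introduction}

A Metropolis-Hastings run produces more data than it uses. To estimate the mean $\langle\pi,f\rangle$ of $f$ under $\pi$, one draws candidate states at each step, selects one of them or stays put, and averages $f$ along the resulting chain. The waste-recycling (WR) estimator averages instead over all candidates, weighted by their selection probabilities. It goes back to Ceperley, Chester and Kalos \cite{cck} and was promoted by Frenkel \cite{f1,f2}. Each term of the average then has a smaller variance, but the covariances change too.

Delmas and Jourdain \cite{dj} gave the first rigorous analysis. They embedded WR in a family of control variate estimators. Assuming that the Poisson equation has a square integrable solution $F$, their main theorem \cite[Theorem 3.4]{dj} gives a central limit theorem and shows that the best control variate is built from $F$, which is unknown in practice. They proved that WR reduces the asymptotic variance under the Boltzmann (or Barker) selection. They also gave a Metropolis example in which WR increases it by $14\%$.

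The Boltzmann algorithm is a two-stage Gibbs sampler, so the reduction holds there for every sample size by Liu, Wong and Kong \cite{lwk}; see \cite{ycbl} for WR in parallel samplers. In general the Rao-Blackwell argument stops at runs of length one, as was recently stressed in \cite{ghkm}. Other uses of rejected proposals come with guarantees, but they require a quadratic amount of computation \cite{cr} or additional proposals \cite{dr}. Adjanor, Ath\`enes and Rodgers \cite{aar} asked whether the Boltzmann sampler with an optimized control variate should be preferred to the Metropolis sampler. We know of no earlier bound on the loss that WR can cause.

We prove the following results.
\begin{itemize}
\item[-] The pairs of asymptotic variances with and without WR fill an explicit region, up to closure (Theorems \ref{theo:region}, \ref{theo:metro} and \ref{theo:sharp}). WR can at worst double the variance.
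\item[-] A selection rule makes WR harmless in all models if and only if it is a multiple of the Boltzmann rule (Theorem \ref{theo:class}).
\item[-] The main theorem of \cite{dj} holds as soon as the asymptotic variance is finite. Under this sole condition, an explicit estimator attains the optimal variance (Theorem \ref{theo:main}).
\item[-] Run with the Boltzmann selection, this estimator is asymptotically at least as good as every selection kernel combined with every control variate of \cite{dj} (Theorem \ref{theo:opt}).
\end{itemize}
Section \ref{sec:did} presents these results on a finite state space, and Sections \ref{sec:main} to \ref{sec:metro} prove them in general. Section \ref{sec:other} treats positive kernels, and a comparison left open in \cite[Section 6.2]{dj}.

\section{The results on a finite state space}\label{sec:did}

\subsection{The algorithm}
Let $E$ be finite and let $\pi$ be a positive probability on $E$. Given $X_{k-1}=x$, a set of proposals $A_k\ni x$ is drawn according to $\cQ(x,\cdot)$. Then $X_k=y\in A_k$ is selected with probability $\kappa(x,A_k,y)$. Let $r_A$ be the probability on $A$ proportional to $\pi(x)\cQ(x,A)$. We require
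\[
r_A(x)\kappa(x,A,y)=r_A(y)\kappa(y,A,x),
\]
so that the transition matrix $P$ of $X$ is reversible with respect to $\pi$. We assume that $P$ is irreducible. The Boltzmann and Metropolis selections are given, for $y\ne x$, by
\begin{equation}\label{eq:BM}
\kappa^B(x,A,y)=r_A(y),\qquad \kappa^M(x,A,y)=\frac{r_A(y)}{1-\min(r_A(x),r_A(y))}.
\end{equation}

In the single-proposal case the sets $A$ have at most two points. We then write $Q(x,y)=\cQ(x,\{x,y\})$ and $\rho(x,y)=\kappa(x,\{x,y\},y)$. One usually takes
\begin{equation}\label{eq:gamma}
\rho(x,y)=\gamma\Big(\frac{\pi(y)Q(y,x)}{\pi(x)Q(x,y)}\Big),\quad\text{with }\gamma(u)=u\gamma(1/u)\in(0,1].
\end{equation}
The kernels \eqref{eq:BM} correspond to $\gamma(u)=u/(1+u)$ and $\gamma(u)=\min(1,u)$.

Following \cite{dj}, set $I_n(f)=\frac1n\sum_{k=1}^nf(X_k)$ and $\cI_n(f,\psi)=I_n(f)+\cJ_n(\psi)$, where
\[
\cJ_n(\psi)=\frac1n\sum_{k=1}^n\Big(\sum_{y\in A_k}\kappa(X_{k-1},A_k,y)\psi(y)-\psi(X_k)\Big).
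\]
The WR estimator is $\cI_n(f,f)$. The subscript $\pi$ will indicate that $X_0$ has law $\pi$. We put
\[
\sigma_n(f)^2=n\Var_\pi I_n(f),\qquad \sigma_n(f,\psi)^2=n\Var_\pi\cI_n(f,\psi),
\]
and denote their limits by $\sigma(f)^2$ and $\sigma(f,\psi)^2$. By \cite{dj}, the latter is minimal when $\psi$ is a solution $F$ of the Poisson equation $F-PF=f-\langle\pi,f\rangle$.

\subsection{The effect of WR}
Assume that $v=\Var_\pi(f)$ is positive, and set
\begin{equation}\label{eq:taudelta}
\tau=\frac{\sigma(f)^2}{v},\qquad \delta=\frac{\sigma(f,f)^2-\sigma(f)^2}{v}.
\end{equation}
Thus $\tau$ is the integrated autocorrelation time, and $\delta$ is the amount by which WR changes it. Define $\tau_n$ and $\delta_n$ in the same way from $\sigma_n$. With $\delta_0=-(3+\sqrt5)/2$, let
\begin{align*}
\Lambda(\delta)&=\begin{cases}
\delta^2+\delta&\text{if }\delta\ge0\text{ or }\delta\le\delta_0,\\
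\sqrt{-\delta}\big/\big(2-\sqrt{-\delta}\big)&\text{if }\delta_0\le\delta\le-1,\\
-\delta&\text{if }-1\le\delta\le0,
\end{cases}\\
\Lambda_M(\delta)&=\inf_{0<q<1}\Big\{\frac{(q-\delta)^2}{2q}+\frac{(2-q+\delta)^2}{4(1-q)}-1\Big\}.
\end{align*}
Both functions are continuous, the second one because it is finite and convex. The next statement gathers Theorems \ref{theo:region}, \ref{theo:metro} and \ref{theo:sharp}.

\begin{prop}\label{prop:region}
The closure of the set of pairs $(\tau,\delta)$, over all algorithms and all $f$, is $\{\tau\ge\Lambda(\delta)\}$. Over algorithms with the Metropolis selection, it is $\{\tau\ge\Lambda_M(\delta)\}$. Moreover, for every algorithm and every $n$,
\begin{equation}\label{eq:two}
\Big|\delta_n+\frac12\Big|\le\sqrt{\tau_n+\frac14}\qquad\text{and}\qquad\sigma_n(f,f)^2\le2\,\sigma_n(f)^2.
\end{equation}
The factor $2$ cannot be lowered, even for the single-proposal Metropolis algorithm.
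\end{prop}

So WR changes the variance by a relative amount $O(\tau^{-1/2})$ in either direction, however many proposals are used. The next result, a case of Theorem \ref{theo:class}, is a converse to \cite[Proposition 2.3 ii)]{dj}.

\begin{prop}
Let $\gamma$ be as in \eqref{eq:gamma}. We have $\sigma(f,f)\le\sigma(f)$ for all $E$, $\pi$, $Q$ and $f$ if and only if $\gamma(u)=\alpha u/(1+u)$ for some $\alpha\in(0,1]$. For any other $\gamma$ there is a counter-example with three states.
\end{prop}

\subsection{The best way to recycle}
Without recycling, the Metropolis selection is better than the Boltzmann one \cite{pes}. With the best control variate the order is reversed. Let $\sigma_B(f)^2$ be the value of $\sigma(f)^2$ for $\kappa=\kappa^B$. Theorems \ref{theo:main} and \ref{theo:opt} give the following.

\begin{prop}
For fixed $\pi$, $\cQ$ and $f$,
\[
\min_{\kappa,\psi}\sigma(f,\psi)^2=\tfrac12\big(\sigma_B(f)^2-v\big).
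\]
This is the asymptotic variance of the estimator \eqref{eq:hat} below when $\kappa=\kappa^B$. That estimator does not use $F$.
\end{prop}

\section{Main results in the general multi-proposal setting}\label{sec:main}

\subsection{Setting and statements}
We use the framework of \cite[Section 3]{dj}. The space $E$ carries a countably generated $\sigma$-field containing the singletons. The kernel $\cQ(x,dA)$ is carried by the finite sets containing $x$, the kernel $\kappa(x,A,dy)$ is carried by $A$, and
\begin{equation}\label{eq:rev}
\pi(dx)\cQ(x,dA)\kappa(x,A,dy)=\pi(dy)\cQ(y,dA)\kappa(y,A,dx).
\end{equation}
Now $r_A$ is the conditional law of $X_0$ given $A_1=A$ under $\P_\pi$. We assume throughout that $P$ is ergodic, meaning that $P\psi=\psi$ in $L^2(\pi)$ only for constant $\psi$. We also assume that $f\in L^2(\pi)$ and $v>0$. In all proofs we take $\langle\pi,f\rangle=0$. Let $\cG_n$ be generated by $X_0$ and $(A_k,X_k)_{k\le n}$.

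Let $H=L^2(\pi(dx)\cQ(x,dA))$, with scalar product $(\cdot,\cdot)$. It contains $L^2(\pi)$. Define
\begin{gather*}
\Pi g(x)=\int\cQ(x,dA)g(x,A),\qquad Bg(A)=\sum_{x\in A}r_A(x)g(x,A),\\
Kg(x,A)=\sum_{y\in A}\kappa(x,A,y)g(y,A).
\end{gather*}
Then $\Pi$ and $B$ are orthogonal projections. By \eqref{eq:rev}, $K$ is a self-adjoint contraction with $KB=BK=B$. We have $P=\Pi K$ on $L^2(\pi)$, and the Boltzmann selection is the case $K=B$. Put
\[
\cE(g,h)=(g,(I-K)h),\qquad \cD(g,h)=(g,(I-K^2)h),
\]
and $\cE(g)=\cE(g,g)$, $\cD(g)=\cD(g,g)$. Since $\|K\psi\|\ge\|\Pi K\psi\|$,
\begin{equation}\label{eq:D}
0\le\cD(\psi)\le\|\psi\|^2-\|P\psi\|^2\qquad\text{for }\psi\in L^2(\pi).
\end{equation}
Let $\mu$ be the spectral measure of $f-\langle\pi,f\rangle$ for $P$. It has mass $v$ and no atom at $1$. With $w_n(\lambda)=\sum_{|k|<n}(1-|k|/n)\lambda^{|k|}$, we have the classical formulas
\[
\sigma_n(f)^2=\int w_n\,d\mu,\qquad \sigma(f)^2=\int\frac{1+\lambda}{1-\lambda}\,\mu(d\lambda)\in[0,\infty].
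\]

For a function $\beta(x,A,y)$, set
\[
\eta_k(\beta)=\beta(X_{k-1},A_k,X_k)-\sum_{y\in A_k}\kappa(X_{k-1},A_k,y)\beta(X_{k-1},A_k,y).
\]
Let $\cJ_n(\beta)=-\frac1n\sum_{k=1}^n\eta_k(\beta)$ and $\cI_n(f,\beta)=I_n(f)+\cJ_n(\beta)$. We call $\beta$ square integrable if $\E_\pi[\beta(X_0,A_1,X_1)^2]<\infty$, and then put $\cV(\beta)=\E_\pi[\eta_1(\beta)^2]$. A function $\psi$ on $E$ is identified with $\beta=\psi(y)$. With $\nabla\psi(x,y)=\psi(y)-\psi(x)$, we have $\eta_k(\psi)=\eta_k(\nabla\psi)$ and $\cV(\psi)=\cD(\psi)$.

The Poisson equation has a solution in $L^2(\pi)$ if and only if $\int(1-\lambda)^{-2}d\mu<\infty$, which is stronger than $\sigma(f)<\infty$. But only the increments of the solution matter. Let
\[
F_m=h_m(P)(f-\langle\pi,f\rangle),\qquad h_m(\lambda)=\frac{\ind_{\{\lambda\le1-1/m\}}}{1-\lambda}.
\]

\begin{lem}\label{lem:Phi}
If $\sigma(f)<\infty$, then $\nabla F_m$ converges in $L^2(\pi(dx)P(x,dy))$ to an antisymmetric function $\Phi$. It satisfies
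\[
\int P(x,dy)\Phi(x,y)=\langle\pi,f\rangle-f(x)\quad\pi\text{-a.e.},\qquad \E_\pi[\Phi(X_0,X_1)^2]=\sigma(f)^2+v.
\]
If the Poisson equation has a solution $F\in L^2(\pi)$, then $\Phi=\nabla F$.
\end{lem}

\begin{proof}
We have $\E_\pi[\nabla\psi(X_0,X_1)^2]=2(\psi,(I-P)\psi)$, and $2\int(1-\lambda)^{-1}d\mu=\sigma(f)^2+v$. Hence $(\nabla F_m)$ is a Cauchy sequence and its limit has the stated norm. Next, $\int P(\cdot,dy)\nabla F_m(\cdot,y)=PF_m-F_m$ tends to $-f$ in $L^2(\pi)$. Finally, if $F$ exists then $F_m$ tends to $F-\langle\pi,F\rangle$.
\end{proof}

We now define an estimator which learns $\Phi$ during the run. Fix measurable functions $\varphi=(\varphi_i)_{i\ge1}$ with $\sum_i\varphi_i^2\le1/4$, whose linear span is dense in $L^2(\pi)$. The choice $\varphi_i=2^{-i-1}\ind_{C_i}$, where $(C_i)$ is a countable generating algebra, works for every $\pi$. Let $\varphi^j$ be $\varphi$ with the coordinates beyond the $j$-th set to zero, and write $\nabla_kg=g(X_k)-g(X_{k-1})$. Cut time into blocks $T_j=\{t_{j-1}+1,\dots,t_j\}$ of length $j^3$, with $t_0=0$. Let $\bar f_j$ be the average of $f(X_k)$ over $k\in T_j$. Set $\theta_1=0$ and
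\begin{multline}\label{eq:theta}
\theta_{j+1}=\theta_j+\frac1{j^3}\sum_{k\in T_j}\Big[(f(X_{k-1})-\bar f_j)\varphi^j(X_{k-1})\\
+(f(X_k)-\bar f_j)\varphi^j(X_k)-(\theta_j\cdot\nabla_k\varphi^j)\nabla_k\varphi^j\Big].
\end{multline}
With $\psi_j=\theta_j\cdot\varphi$, and $j(k)$ the index of the block containing $k$, define
\begin{equation}\label{eq:hat}
\hat I_n(f)=I_n(f)-\frac1n\sum_{k=1}^n\eta_k(\psi_{j(k)}).
\end{equation}

\begin{theo}\label{theo:main}
Let $\beta$ be square integrable. If $\sigma(f)=\infty$, then $\sigma_n(f,\beta)\to\infty$. If $\sigma(f)<\infty$, the following holds under $\P_\pi$.
\begin{itemize}
\item[$(i)$] We have $\cI_n(f,\beta)\to\langle\pi,f\rangle$ a.s., and $\sqrt n(\cI_n(f,\beta)-\langle\pi,f\rangle)$ converges in law to $\cN(0,\sigma(f,\beta)^2)$, where
\begin{equation}\label{eq:var}
\sigma(f,\beta)^2=\lim_n\sigma_n(f,\beta)^2=\sigma(f)^2-\cV(\Phi)+\cV(\beta-\Phi).
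\end{equation}
In particular $\sigma(f,\beta)$ is minimal for $\beta=\Phi$.
\item[$(ii)$] The estimator $\hat I_n(f)$ is unbiased and $n\,\E_\pi[(\hat I_n(f)-\cI_n(f,\Phi))^2]\to0$. Hence $\sqrt n(\hat I_n(f)-\langle\pi,f\rangle)$ converges in law to $\cN(0,\sigma(f,\Phi)^2)$.
\end{itemize}
If moreover $X$ is Harris recurrent, the almost sure convergence and both convergences in law hold for every initial distribution.
\end{theo}

\begin{theo}\label{theo:region}
For every $n\ge1$ we have $\tau_n\ge\Lambda(\delta_n)$, and \eqref{eq:two} holds. If $\sigma(f)<\infty$, the same inequalities hold for the asymptotic quantities.
\end{theo}

\begin{rem}
Part $(i)$ of Theorem \ref{theo:main} combines the computation of \cite{dj} with the martingale approximation of Kipnis and Varadhan \cite{kv}. Part $(ii)$ uses the fact that reversibility allows one to fit a control variate without knowing $F$. This was exploited for one parameter in \cite{dj}, and for finitely many in \cite{dk}. Our proof needs no mixing rate, because it combines a forward-backward martingale decomposition \cite{lz} with the regret argument for online gradient descent \cite{zin}. It gives no rate of convergence. Block $j$ uses $j$ basis functions, and any sequence increasing to infinity would do as well.
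\end{rem}

\subsection{Proof of Theorem \ref{theo:main}}
The $\eta_k(\beta)$ are martingale differences, so $n\E_\pi[\cJ_n(\beta)^2]=\cV(\beta)$. This settles the case $\sigma(f)=\infty$. Assume now $\sigma(f)<\infty$, and put
\[
\Phi_k=\Phi(X_{k-1},X_k),\qquad \xi_k=\Phi_k+f(X_{k-1}),\qquad\xi_k^*=-\Phi_k+f(X_k).
\]
By Lemma \ref{lem:Phi}, the $\xi_k$ are martingale differences with variance $\sigma(f)^2$. By reversibility, so are the $\xi_k^*$ for the time-reversed chain.

\emph{Proof of $(i)$.} The sequence $(X_{k-1},A_k,X_k)$ is stationary and ergodic, which gives the almost sure convergence. Let $f_m=F_m-PF_m$ and $\xi_k^m=\nabla_kF_m+f_m(X_{k-1})$. Then $\sum_{k=1}^n(f_m(X_k)-\xi^m_k)=PF_m(X_0)-PF_m(X_n)$. Therefore
\[
\limsup_n\frac1{\sqrt n}\Big\|\sum_{k=1}^n(f(X_k)-\xi_k)\Big\|_{2}\le\sigma(f-f_m)+\|\xi_1-\xi_1^m\|_{2}.
\]
The right-hand side tends to $0$ as $m\to\infty$, since $\sigma(f-f_m)^2=\int_{(1-1/m,1]}\frac{1+\lambda}{1-\lambda}d\mu$. Hence
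\[
\sqrt n\,\cI_n(f,\beta)-\frac1{\sqrt n}\sum_{k=1}^n(\xi_k-\eta_k(\beta))\longrightarrow0\quad\text{in }L^2.
\]
The central limit theorem for stationary ergodic martingale differences applies, with variance $\E_\pi[(\xi_1-\eta_1(\beta))^2]$. Now $\xi_1-\eta_1(\Phi)$ is a function of $(X_0,A_1)$, so it is orthogonal to $\eta_1(\Phi-\beta)$. The variance thus equals $\E_\pi[(\xi_1-\eta_1(\Phi))^2]+\cV(\beta-\Phi)$. Taking $\beta=0$ identifies the first term and gives \eqref{eq:var}.

\emph{Proof of $(ii)$.} Each $\theta_j$ is square integrable and $\cG_{t_{j-1}}$-measurable, so $\hat I_n(f)$ is unbiased. For $k\in T_j$ let $d_k=\nabla_k\psi_j-\Phi_k$, and let $\ell_j=j^{-3}\sum_{k\in T_j}d_k^2$. We have the identity
\[
(f\varphi^j)(X_{k-1})+(f\varphi^j)(X_k)=\Phi_k\nabla_k\varphi^j+\xi_k\varphi^j(X_{k-1})+\xi_k^*\varphi^j(X_k).
\]
It turns \eqref{eq:theta} into $\theta_{j+1}=\theta_j-g_j+e_j$, where
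\begin{align*}
g_j&=j^{-3}\sum_{k\in T_j}d_k\nabla_k\varphi^j,\\
e_j&=j^{-3}\sum_{k\in T_j}\big[\xi_k\varphi^j(X_{k-1})+\xi_k^*\varphi^j(X_k)-\bar f_j\big(\varphi^j(X_{k-1})+\varphi^j(X_k)\big)\big].
\end{align*}
The first two terms of $e_j$ are a forward and a backward vector-valued martingale. Since $|\varphi^j|\le1/2$, we get
\begin{equation}\label{eq:noise}
\E_\pi[|e_j|^2]\le j^{-3}\big(\sigma(f)+\sigma_{j^3}(f)\big)^2=O(j^{-3}),\qquad |g_j|^2\le\ell_j.
\end{equation}

Fix $\eps>0$. By Lemma \ref{lem:Phi} and density, there is a vector $\theta^*$, supported by the first $j_0$ coordinates for some $j_0$, such that $d_k^*=\theta^*\cdot\nabla_k\varphi-\Phi_k$ satisfies $\E_\pi[(d_k^*)^2]\le\eps$. Let $\ell_j^*=j^{-3}\sum_{k\in T_j}(d_k^*)^2$. For $j\ge j_0$,
\[
(\theta_j-\theta^*)\cdot g_j=j^{-3}\sum_{k\in T_j}d_k(d_k-d_k^*)\ge\ell_j-\sqrt{\ell_j\ell_j^*}.
\]
Hence $|\theta_j-g_j-\theta^*|^2\le|\theta_j-\theta^*|^2-\frac12\ell_j+2\ell_j^*$, and
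\[
|\theta_{j+1}-\theta^*|^2\le(1+j^{-2})\Big(|\theta_j-\theta^*|^2-\frac12\ell_j+2\ell_j^*\Big)+(1+j^2)|e_j|^2.
\]
Multiply by $\prod_{i>j}(1+i^{-2})$ and sum over $j$. As $\prod_{i\ge1}(1+i^{-2})<4$, this gives the pathwise bound
\begin{equation}\label{eq:regret}
\sum_{j=j_0}^J\ell_j\le8|\theta_{j_0}-\theta^*|^2+16\sum_{j=j_0}^J\big(\ell_j^*+j^2|e_j|^2\big).
\end{equation}
By \eqref{eq:noise}, $\limsup_JJ^{-1}\sum_{j\le J}\E_\pi[\ell_j]\le16\eps$. Since $\eps$ is arbitrary, the limit is $0$.

Finally, $n(\cI_n(f,\Phi)-\hat I_n(f))=\sum_{k\le n}(d_k-\E[d_k|\cG_{k-1},A_k])$ is a martingale. With $J=j(n)$, its second moment is at most $J^3\sum_{j\le J}\E_\pi[\ell_j]=o(J^4)$. This is $o(n)$, because $n\ge(J-1)^4/4$.

\emph{Other initial distributions.} If $X$ is Harris recurrent, the chain $(X_{k-1},A_k,X_k)$ is positive Harris. For such a chain, a law of large numbers or a central limit theorem passes from one initial distribution to all \cite[Proposition 17.1.6]{mt}. This extends $(i)$.

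For $(ii)$, the Ces\`aro means of the laws of $X_k$ converge to $\pi$ in total variation \cite[Section 13.3]{mt}. The mass of the $\pi$-singular part of the law of $X_k$ is non-increasing in $k$, so it tends to $0$. Thus we can find $j_1$, a constant $C$ and an event $\Gamma\in\cG_{t_{j_1-1}}$ of probability arbitrarily close to $1$, such that
\[
|\theta_{j_1}|\le C\text{ on }\Gamma,\qquad\P(\Gamma,\,X_{t_{j_1-1}}\in\cdot)\le C\pi.
\]
By the Markov property, $\E[\ind_\Gamma\ell_j^*]\le C\eps$ and $\E[\ind_\Gamma|e_j|^2]=O(j^{-3})$ for $j\ge j_1$. Apply \eqref{eq:regret} on $\Gamma$ with $j_0\ge j_1$, and discard the finitely many terms with $k\le t_{j_1-1}$. The argument above then shows that $\sqrt n(\hat I_n(f)-\cI_n(f,\Phi))\to0$ in probability. \qed

\subsection{Proof of Theorem \ref{theo:region}}
The WR estimator is the average of $Y_k=Kf(X_{k-1},A_k)$. For $k\ge1$ we have $\E[Y_{1+k}|\cG_1]=P^kf(X_1)$. Hence, for all $k\ge0$,
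\[
\E_\pi[Y_1Y_{1+k}]=(Kf,KP^kf)=(f,P^kf)-\cD(f,P^kf).
\]
With $W=w_n(P)$, this gives
\begin{equation}\label{eq:exact}
v\delta_n=-\cD(f,Wf).
\end{equation}
So for every real $t$,
\begin{equation}\label{eq:polar}
4tv\delta_n=\cD(Wf-tf)-\cD(Wf+tf)\le\cD(Wf-tf).
\end{equation}

For $|\lambda|<1$, $w_n(\lambda)$ is the average of the Poisson kernel $s\mapsto\frac{1-\lambda^2}{1-2\lambda\cos s+\lambda^2}$ against the Fej\'er probability density. It therefore lies between $\frac{1-|\lambda|}{1+|\lambda|}$ and $\frac{1+|\lambda|}{1-|\lambda|}$. By continuity we obtain, on $[-1,1]$,
\[
w_n\ge0,\qquad 1-\lambda^2\le\frac{4w_n}{(1+w_n)^2}.
\]
Inserting this and \eqref{eq:D} in \eqref{eq:polar} yields $tv\delta_n\le\int w_n(w_n-t)^2(1+w_n)^{-2}d\mu$. Now
\[
\frac{w(w-t)^2}{(1+w)^2}=w+(t^2-1)\frac w{1+w}-(t+1)^2\Big(\frac w{1+w}\Big)^2.
\]
Let $p=v^{-1}\int w_n(1+w_n)^{-1}d\mu$. Two applications of Jensen's inequality give
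\begin{equation}\label{eq:master}
t\delta_n\le\tau_n+(t^2-1)p-(t+1)^2p^2,\qquad 0\le p\le\frac{\tau_n}{1+\tau_n}.
\end{equation}

We have $(t^2-1)p-(t+1)^2p^2\le(t-1)^2/4$. The choice $t=1+2\delta_n$ thus gives $\delta_n^2+\delta_n\le\tau_n$, which implies both inequalities in \eqref{eq:two}. Also $\tau_n\ge-\delta_n$, since variances are non-negative.

It remains to treat $\delta_0\le\delta_n\le-1$. Then $a=\Lambda(\delta_n)$ lies in $[1,2+\sqrt5]$, and $-\delta_n=4a^2/(1+a)^2$. The concave function $h(p)=(a^2-1)p-(a-1)^2p^2$ is non-decreasing on $[0,\frac a{1+a}]$, because
\[
h'\Big(\frac a{1+a}\Big)=\frac{(a-1)(1+4a-a^2)}{1+a}\ge0.
\]
If $\tau_n<a$, then \eqref{eq:master} with $t=-a$ gives
\[
-a\delta_n<a+h\Big(\frac a{1+a}\Big)=\frac{4a^3}{(1+a)^2}=-a\delta_n,
\]
a contradiction. So $\tau_n\ge\Lambda(\delta_n)$ in all cases. The asymptotic statement follows from \eqref{eq:var} and the continuity of $\Lambda$. \qed

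\section{The Boltzmann selection}\label{sec:bolt}

\subsection{Optimality among all selection kernels}
Let $P_B=\Pi B$ on $L^2(\pi)$ be the Boltzmann transition operator. Since $I-K\le2(I-B)$, it is ergodic as soon as $P$ is.

We consider averages of any function $g\in H$ with $Bg=Bf$. The choice $g=f$ gives $I_n(f)$, up to the negligible term $(f(X_n)-f(X_0))/n$. The choice $g=K'f$, for a second kernel $\kappa'$ satisfying \eqref{eq:rev}, gives the estimators of \cite[Section 6.2]{dj}.

\begin{theo}\label{theo:opt}
Fix $\pi$, $\cQ$ and $f$. Let $\kappa$ be any selection kernel for which $P$ is ergodic, let $g\in H$ satisfy $Bg=Bf$, and let $\beta$ be square integrable. Then
\[
\liminf_n\,n\Var_\pi\Big(\frac1n\sum_{k=1}^ng(X_{k-1},A_k)+\cJ_n(\beta)\Big)\ge\frac12\big(\sigma_B(f)^2-v\big).
\]
If $\sigma_B(f)<\infty$, the right-hand side is the asymptotic variance of $\hat I_n(f)$ for $\kappa=\kappa^B$.
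\end{theo}

\begin{proof}
Write $Z_k=(X_{k-1},A_k)$, and let $U_n$ be the estimator in the statement. It is centered. Take $\psi\in L^2(\pi)$, and set $h=B\psi$, $s=h-\Pi h$ and $S_n=\sum_{k\le n}s(Z_k)$. Then $S_n$ is a martingale with variance $n\|s\|^2$. It is orthogonal to $\cJ_n(\beta)$, and $s(Z_k)$ is orthogonal to $g(Z_l)$ for $l<k$.

Since $Kh=h$, we have $(s,K\chi)=(\Pi h,(I-P)\chi)$ for $\chi\in L^2(\pi)$. So for $m\ge1$,
\[
\E_\pi[s(Z_1)g(Z_{1+m})]=(s,KP^{m-1}\Pi g)=(\Pi h,(P^{m-1}-P^m)\Pi g).
\]
Also $(s,g)=(h,f)-(\Pi h,\Pi g)$. Summing and using the mean ergodic theorem, we get
\[
\E_\pi[U_nS_n]=(h,f)-\frac1n\sum_{i=0}^{n-1}(\Pi h,P^i\Pi g)\longrightarrow(h,f).
\]
Since $nU_n^2\ge2U_nS_n-S_n^2/n$, it follows that
\[
\liminf_nn\E_\pi[U_n^2]\ge2(h,f)-\|s\|^2=2(P_B\psi,f)-(\psi,P_B(I-P_B)\psi).
\]
Let $\mu_B$ be the spectral measure of $f$ for $P_B$. It is carried by $[0,1)$. Take $\psi=h_m(P_B)f$ and let $m\to\infty$. The right-hand side tends to $\int\frac\lambda{1-\lambda}d\mu_B=\frac12(\sigma_B(f)^2-v)$.

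When $K=B$ we have $\cD=\cE$, so $\cV(\Phi)=\lim_m\cE(F_m)=\frac12(\sigma_B(f)^2+v)$. Theorem \ref{theo:main} gives the last assertion.
\end{proof}

\begin{rem}
When $F$ exists, the value of $\sigma(f,F)^2$ for the Boltzmann kernel is computed in \cite[Proposition 4.1]{dj}. The new point is that no other kernel does better. For the single-proposal Metropolis algorithm with $g=f$ and $\beta=0$, the lower bound is the inequality of {\L}atuszy\'nski and Roberts \cite[Theorem 4]{lr}.

The theorem answers the question of \cite{aar} when the control variate is unrestricted. It does not compare the two samplers within the one-parameter family $\beta=bf$ used there. Nor does it cover control variates $\psi-P\psi$, as in \cite{dk,mv}. These require integrals against the proposal kernel, and can give an arbitrarily small variance.
\end{rem}

\subsection{The rules for which WR never hurts}
We call \emph{selection rule} a non-empty collection $\cK$ of pairs $(r,\mathsf k)$. Here $r$ is a positive probability on a finite set with at least two points, and $\mathsf k$ is an irreducible stochastic matrix which is reversible with respect to $r$. An algorithm \emph{follows} $\cK$ if, for almost every $A$ such that $r_A$ is not a Dirac mass, the pair $(r_A,\kappa(\cdot,A,\cdot))$ restricted to the support of $r_A$ is a relabelled copy of a member of $\cK$. Formulas \eqref{eq:BM} and \eqref{eq:gamma} define such rules.

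\begin{theo}\label{theo:class}
For a selection rule $\cK$, the following are equivalent.
\begin{itemize}
\item[(a)] $\sigma(f,f)\le\sigma(f)$ for every $f$ and every irreducible algorithm on a finite state space which follows $\cK$.
\item[(b)] There is $\alpha\in(0,2]$ such that $\mathsf k(x,y)=\alpha r(y)$ for all $(r,\mathsf k)\in\cK$ and all $x\ne y$.
\item[(c)] $\sigma_n(f,f)\le\sigma_n(f)$ for every $n$, every $f$ and every algorithm which follows $\cK$.
\end{itemize}
\end{theo}

\begin{proof}
Clearly (c) implies (a). Under (b) we have $I-K=\alpha(I-B)$, hence $\cD=(2-\alpha)\cE$. By \eqref{eq:exact}, $v\delta_n=-(2-\alpha)\int(1-\lambda)w_n\,d\mu\le0$, which is (c).

Suppose that (b) fails. Each $\mathsf k$ is diagonalizable, with $1$ as a simple eigenvalue. If all the other eigenvalues of all members of $\cK$ were equal to one number $1-\alpha$, then (b) would hold. So there are members $(r_1,\mathsf k_1)$ and $(r_2,\mathsf k_2)$, possibly equal, with respective eigenvalues $z_1\neq z_2$, both different from $1$. Let $g_1,g_2$ be corresponding eigenvectors.

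Realize the two members on sets $A^1,A^2$ which meet in a single point $o$, chosen so that $g_1(o)g_2(o)\ne0$. Put $u_i=(1-z_i)r_i(o)g_i(o)$. Since $z_1\ne z_2$, we can rescale $g_1$ and $g_2$ so that
\[
c:=(u_1+u_2)\big((1+z_1)u_1+(1+z_2)u_2\big)<0.
\]
On $E=A^1\cup A^2$, let $\omega(o)=r_1(o)+r_2(o)$ and $\omega(x)=L\ge1$ for $x\ne o$. Let $\pi=\omega/\omega(E)$. Put $\cQ(x,A^i)=r_i(x)/\omega(x)$ for $x\in A^i$, give the remaining mass to $\{x\}$, and select with $\mathsf k_i$ on $A^i$. This algorithm is irreducible and follows $\cK$.

Define $F=g_i-g_i(o)$ on $A^i$, and $f=F-PF$. Then
\[
\omega(x)f(x)=\sum_{i:\,x\in A^i}(1-z_i)r_i(x)g_i(x).
\]
So $f(o)=(u_1+u_2)/\omega(o)$, and $f(x)\to0$ for $x\ne o$ as $L\to\infty$. Therefore
\[
\omega(E)\,\cD(f,F)=\sum_{i=1}^2(1-z_i^2)\sum_{x\in A^i}r_i(x)g_i(x)f(x)\longrightarrow\frac c{\omega(o)}<0.
\]
By \eqref{eq:var}, $\sigma(f,f)^2-\sigma(f)^2=\cD(f)-2\cD(f,F)$. This is positive for large $L$, so (a) fails.
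\end{proof}

\section{The Metropolis selection and single-proposal examples}\label{sec:metro}

\subsection{A smaller region}
The only property of $\kappa^M$ that we use is
\begin{equation}\label{eq:dom}
\kappa(x,A,y)\ge r_A(y)\qquad\text{for }y\ne x.
\end{equation}
For $g\in H$ we have $\cE(g)=\frac12\E_\pi[(g(X_1,A_1)-g(X_0,A_1))^2]$. So \eqref{eq:dom} implies $I-K\ge I-B$, that is, $K\le0$ on the kernel of $B$. The spectrum of $K$ is then contained in $[-1,0]\cup\{1\}$.

For $\alpha\in(0,1]$ and $q\in(0,1)$, define
\begin{equation}\label{eq:R}
R(\alpha,q,\delta)=\frac{2u^2}{q\alpha}+\frac{(1-u)^2}{1-q}-1,\quad\text{where }u=\frac12\Big(q\alpha-\frac\delta{2-\alpha}\Big).
\end{equation}
Then $\Lambda_M(\delta)=\inf_qR(1,q,\delta)$.

\begin{theo}\label{theo:metro}
If \eqref{eq:dom} holds and $\sigma(f)<\infty$, then $\tau\ge\Lambda_M(\delta)$.
\end{theo}

\begin{proof}
For $-1<\delta<0$ we have $R(1,-\delta,\delta)=-\delta$. By continuity, $\Lambda_M(\delta)\le-\delta\le\tau$ whenever $-1\le\delta\le0$.

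Suppose now that $\delta>0$ or $\delta<-1$. For $q\in(0,1)$ with $q\ne2-\sqrt2$, put
\[
t=\frac2{q^2-4q+2},\qquad c=t(1-q).
\]
The function $q+tq^2$ goes from $0$ to $+\infty$ on $(0,2-\sqrt2)$, and from $-\infty$ to $-1$ on $(2-\sqrt2,1)$. So we may choose $q$ with $\delta=q+tq^2$. Let $b(z)=c-t(1+z)$ and $\chi(z)=(1-z)\big(\frac12b(z)^2+t(1+z)\big)$. Expanding gives
\[
c^2-\chi(z)=-\frac{t^2}2\,z(1+z)\big(1-z-(1-q)^2\big),
\]
which is non-negative on $[-1,0]\cup\{1\}$. Completing the square, we get
\begin{multline*}
2\cE(F_m)-2c\,\cE(f,F_m)-t\big(\cD(f)-2\cD(f,F_m)\big)\\
=2\cE\big(F_m-\tfrac12b(K)f\big)-(f,\chi(K)f)\ge-c^2v.
\end{multline*}
As $m\to\infty$, we have $2\cE(F_m)\to v(\tau+1)$ and $\cE(f,F_m)\to v$. Also $\cD(f)-2\cD(f,F_m)\to v\delta$ by \eqref{eq:var}. Hence $\tau\ge t\delta-(c-1)^2$.

In \eqref{eq:R} with $\alpha=1$, we have $u=-tq^2/2$ and $1-u=t(1-q)^2$. Moreover $c-1=tq(1-q/2)$. It follows that
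\[
t\delta-(c-1)^2=t^2\Big(q-2q^2+\frac32q^3-\frac14q^4\Big)=R(1,q,\delta)\ge\Lambda_M(\delta).\qedhere
\]
\end{proof}

\subsection{Four-state examples}\label{sec:four}
Fix $\alpha\in(0,1]$, $q\in(0,1)$, $s\in(0,1-q]$, $u\in\R$ and $\eps\in(0,1)$. On $E=\{\pm1,\pm2\}$, let $\pi$ be even, with $\pi(1)=\eps\pi(2)$. Consider the single-proposal algorithm which is invariant under $x\mapsto-x$ and satisfies
\begin{gather*}
Q(1,2)=q,\qquad Q(1,-1)=s,\qquad Q(1,1)=1-q-s,\qquad Q(2,1)=1,\\
\rho(1,2)=\alpha,\qquad\rho(2,1)=\eps q\alpha,\qquad\rho(1,-1)=1.
\end{gather*}
It is reversible and irreducible. For $\alpha=1$ it is a Metropolis algorithm.

Let $F$ be the odd function with $F(1)=(1-u)/(2s)$ and $F(1)-F(2)=u/(q\alpha)$. Then $f=F-PF$ is odd, with $f(1)=1$ and $f(2)=-\eps u$.

In the single-proposal case, $\cE(g)$ is the sum of $\pi(x)P(x,y)(g(y)-g(x))^2$ over unordered pairs $\{x,y\}$. The form $\cD(g)$ is the same sum with the extra factor $2-\rho(x,y)-\rho(y,x)$. Put $a=2-\alpha-\eps q\alpha$. In units of $2\pi(1)$, we find
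\begin{gather*}
v=1+\eps u^2,\qquad \cE(F)=\frac{u^2}{q\alpha}+\frac{(1-u)^2}{2s},\\
\cD(f)=aq\alpha(1+\eps u)^2,\qquad\cD(f,F)=au(1+\eps u).
\end{gather*}
Since $\sigma(f)^2=2\cE(F)-v$ and $v\delta=\cD(f)-2\cD(f,F)$, we obtain, as $\eps\to0$,
\begin{equation}\label{eq:four}
\tau\to\frac{2u^2}{q\alpha}+\frac{(1-u)^2}s-1,\qquad\delta\to(2-\alpha)(q\alpha-2u).
\end{equation}

\begin{theo}\label{theo:sharp}
Every point with $\tau\ge\Lambda(\delta)$ is a limit of pairs \eqref{eq:taudelta} given by single-proposal algorithms on four states. If $\tau\ge\Lambda_M(\delta)$, these can be taken to be Metropolis algorithms. Over the latter, the supremum of $\sigma(f,f)^2/\sigma(f)^2$ is $2$.
\end{theo}

\begin{proof}
Take $s=1-q$. By \eqref{eq:four}, every point $(R(\alpha,q,\delta),\delta)$ is such a limit. For $\delta\ne0$, the function $R(\cdot,\cdot,\delta)$ is continuous, and it tends to $\infty$ as $q\to0$ with $\alpha$ fixed. So it takes every value above its infimum, and the same is true with $\alpha$ fixed at $1$. This proves the second assertion for $\delta\ne0$.

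For the first assertion with $\delta\ne0$, it suffices to check that $\inf_{\alpha,q}R(\alpha,q,\delta)\le\Lambda(\delta)$.
\begin{itemize}
\item If $\delta>0$ or $\delta<\delta_0$, take
\[
\alpha=\frac{\delta+1}{2\delta+1},\qquad q=\frac{\delta(2\delta+1)}{(\delta+1)(3\delta+1)},\qquad\text{so that}\quad1-q=\frac{\delta^2+3\delta+1}{(\delta+1)(3\delta+1)}.
\]
Both parameters lie in $(0,1)$, and $u=-\delta^2/(3\delta+1)$. Hence
\[
R=\frac{2\delta^3+(\delta+1)(\delta^2+3\delta+1)}{3\delta+1}-1=\delta^2+\delta.
\]
\item If $\delta_0\le\delta\le-1$, take $\alpha=2-\sqrt{-\delta}$. Then $1-u=\alpha(1-q)/2$, so $R\to2/\alpha-1=\Lambda(\delta)$ as $q\to1$.
\item If $-1<\delta<0$, then $R(1,-\delta,\delta)=-\delta$.
\end{itemize}
The last case, with $\delta\uparrow0$, also gives all points $(\tau,0)$ with $\tau\ge0$, for both assertions.

Finally, $\alpha=1$ and $u=0$ give $\tau\to q/(1-q)$ and $\delta\to q$. The ratio of the variances then tends to $2-q$, and $q$ can be arbitrarily small.
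\end{proof}

\section{Further remarks}\label{sec:other}

\subsection{Positive transition operators}
The operator $P$ is often positive on $L^2(\pi)$. This is so for the random walk Metropolis algorithm with Gaussian increments \cite[Lemma 3.1]{bax}. The loss is then below $21\%$.

\begin{prop}
If \eqref{eq:dom} holds and $P$ is positive, then $\sigma_n(f,f)^2\le\frac{1+\sqrt2}2\,\sigma_n(f)^2$ for every $n$. The constant is optimal for single-proposal Metropolis algorithms.
\end{prop}

\begin{proof}
The location of the spectrum of $K$ gives $\cD\le\cE$. On $[0,1]$ we have $w_n\ge1$ and $1-\lambda\le2/(1+w_n)$. Let $t=1+\sqrt2$. Since $t^2=2t+1$, we have $(w-t)^2\le w(1+w)$ for $w\ge1$. By \eqref{eq:polar},
\[
4tv\delta_n\le\int(1-\lambda)(w_n-t)^2d\mu\le2v\tau_n,
\]
which is the stated bound.

For optimality, use Section \ref{sec:four} with $\alpha=1$ and $s<(1-q)/2$. The Cauchy-Schwarz inequality on each edge gives $\cE(\psi)\le(q(1+\eps)+2s)\|\psi\|^2$, so $P$ is positive for small $\eps$. Take $q=1-1/\sqrt2$ and $u=q-1/2$. Let $\eps\to0$, and then $s\to(1-q)/2$. By \eqref{eq:four}, $\tau\to2+\sqrt2$ and $\delta\to1/\sqrt2$, so $\delta/\tau\to(\sqrt2-1)/2$.
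\end{proof}

\subsection{Recycling with a second selection kernel}
Frenkel \cite{f2} suggested running the chain with $\kappa$ while weighting the proposals with another kernel $\kappa'$ satisfying \eqref{eq:rev}. The estimator is $\frac1n\sum_{k\le n}K'f(X_{k-1},A_k)$. Let $\sigma'(f)^2$ be the limit of $n$ times its variance under $\P_\pi$. Its comparison with $\sigma(f)^2$ was left open in \cite[Section 6.2]{dj}.

For general $\kappa'$, the ratio $\sigma'(f)/\sigma(f)$ admits no bound. Take the simple random walk on $\mathbb Z/4\mathbb Z$, which is a Metropolis algorithm for the uniform law, and $f(x)=(-1)^x$. Then $\sigma(f)=0$. Let $\kappa'=\kappa$ on two opposite edges and $\kappa'=\kappa^B$ on the other two. The $k$-th term of the estimator is $(-1)^kf(X_0)\zeta_k$, where the $\zeta_k$ are independent fair Bernoulli variables, independent of $X_0$. So $\sigma'(f)^2=1/4$.

For the natural choice $\kappa'=\kappa^B$, the factor $2$ appears again.

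\begin{prop}
Assume \eqref{eq:dom}, $\kappa'=\kappa^B$ and $\sigma(f)<\infty$. Then $\sigma'(f)^2\le2\sigma(f)^2$. The constant is optimal for single-proposal Metropolis algorithms.
\end{prop}

\begin{proof}
For $g\in L^2(\pi)$, let $\|g\|_{-1}^2=\sup_{\psi\in L^2(\pi)}\{2(g,\psi)-\cE(\psi)\}$. This is the integral of $(1-\lambda)^{-1}$ against the spectral measure of $g$. The terms $Bf(A_k)$ have variance $(f,P_Bf)$, and their covariance at lag $m\ge1$ is $(P_Bf,P^{m-1}P_Bf)$. Hence
\begin{equation}\label{eq:sprime}
\sigma'(f)^2=(f,P_Bf)+2\|P_Bf\|_{-1}^2.
\end{equation}
With $M=(I+P)/2$, the spectral formula gives $\sigma(f)^2=(f,Mf)+2\|Mf\|_{-1}^2$.

Let $C=(I+K)/2-B$ and $c=(f,Cf)$, so that $P_Bf=Mf-\Pi Cf$. The operator $C$ vanishes on the range of $B$, and $-I\le K\le0$ on the kernel of $B$. So $0\le C\le(I-K)/2$, and $c\le(f,Mf)$. The Cauchy-Schwarz inequality gives $(Cf,\psi)^2\le c\,\cE(\psi)/2$, that is, $\|\Pi Cf\|_{-1}^2\le c/2$. Therefore
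\[
\sigma'(f)^2\le(f,Mf)-c+4\|Mf\|_{-1}^2+2c\le2\sigma(f)^2.
\]

For optimality, use Section \ref{sec:four} with $\alpha=1$, $s=1-q$ and $u=0$. Then $\sigma(f)^2=vq/(1-q)$. Let $\psi$ be odd, with $\psi(1)=0$ and $\psi(2)=1$. We have $(P_Bf,\psi)=vq/(1+\eps q)$ and $\cE(\psi)=vq$. By \eqref{eq:sprime}, the lower limit of $\sigma'(f)^2/\sigma(f)^2$ as $\eps\to0$ is at least $2(1-q)$. Now let $q\to0$.
\end{proof}

\end{document}
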